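\documentclass[12pt]{article}
\usepackage[letterpaper, total={6.6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\MIS}{\mathrm{MIS}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}

\title{A short count of the maximal independent sets in the middle two layers of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B(2d-1,d)$ be the inclusion graph on the subsets of $[2d-1]$ of size $d-1$ or $d$. Balogh, Chen and Garcia proved that it has
\[
(1+o(1))(2d-1)\exp\left(\frac{(d-1)^2}{2^{2d-1}}\binom{2d-2}{d-1}\right)\cdot 2^{\binom{2d-2}{d-1}}
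\]
maximal independent sets, and they found the structure of a typical one. We give a short proof of both results, with an exponentially small error term. It combines a linear stability bound for induced matchings, a switching argument and a single container lemma. The only results used without proof are the eigenvalues of the Johnson graph and the edge-isoperimetric inequality for the hypercube.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{independent} if it spans no edge. It is a \emph{maximal} independent set if no larger independent set contains it. We write $\MIS(G)$ for the family of maximal independent sets of $G$, and $\mis(G)$ for their number.

A central example for counting problems of this kind is the \emph{hypercube} $\mathcal{Q}_n$, whose vertices are the subsets of $[n]$ and whose edges join sets with symmetric difference of size one. Korshunov and Sapozhenko~\cite{KS} proved that $\mathcal{Q}_n$ has $(1+o(1))2\sqrt e\cdot 2^{2^{n-1}}$ independent sets. The graph container lemma of Sapozhenko~\cite{Sap}, explained in~\cite{Galvin}, is behind many later results, among them the corresponding count for the middle two layers~\cite{BGL} and the following theorem.

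\begin{thm}[Kahn--Park~\cite{KP}]
$\mis(\mathcal{Q}_n)=(1+o(1))\,2n\cdot 2^{2^{n-2}}$.
\end{thm}

Let $B(n,k)$ be the subgraph of $\mathcal{Q}_n$ induced by the sets of size $k-1$ or $k$. A question of Duffus, Frankl and R\"odl~\cite{DFR} about this graph was answered by Ilinca and Kahn.

\begin{thm}[Ilinca--Kahn~\cite{IK}]
$\log_2\mis(B(n,k))=(1+o(1))\binom{n-1}{k-1}$.
\end{thm}

Ilinca and Kahn conjectured that $\mis(B(n,k))$ is asymptotic to $n2^{\binom{n-1}{k-1}}$. Balogh, Treglown and Wagner~\cite{BTW} showed that near the middle of the lattice this is too small by a factor of $2^{\Omega(n^{3/2})}$. The middle case was then settled by Balogh, Chen and Garcia~\cite{BCG}.

Their results need two definitions. For $k\in[2d-1]$, the \emph{canonical matching} $M_k$ consists of the edges of $B(2d-1,d)$ whose endpoints differ in the element $k$. A vertex set is \emph{$r$-linked} if it becomes connected when we join any two of its vertices that are at distance at most $r$ in $B(2d-1,d)$. The \emph{$r$-linked components} of a set are its maximal $r$-linked subsets.

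\begin{thm}[Balogh--Chen--Garcia~\cite{BCG}]\label{thm:structure}
For all but a $o(1)$ proportion of the sets $I\in\MIS(B(2d-1,d))$, there is a $k\in[2d-1]$ for which no $3$-linked component of $I\setminus V(M_k)$ has more than two vertices.
\end{thm}

\begin{thm}[Balogh--Chen--Garcia~\cite{BCG}]\label{thm:main}
As $d\to\infty$,
\[
\mis(B(2d-1,d))=(1+o(1))(2d-1)\exp\left(\frac{(d-1)^2}{2^{2d-1}}\binom{2d-2}{d-1}\right)\cdot 2^{\binom{2d-2}{d-1}}.
\]
\end{thm}

We give a short proof of these two theorems, in which both $o(1)$ terms are $O(2^{-d/2})$.

The proof in~\cite{BCG}, the only one we know of, follows the plan of~\cite{KP}. It attaches an induced matching to each maximal independent set, and shows by two rounds of containers that this matching is usually large enough to be close to some $M_k$. A third round, split into four cases, controls the deviations from $M_k$. We keep the idea of attaching a matching, but we need only one container lemma, applied once. Three things make this possible.
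\begin{itemize}
\item \emph{Stability holds at every scale.} An induced matching that is $t$ edges short of the maximum size misses at most $2dt$ edges of some $M_k$, whatever the value of $t$. So finding the direction $k$ and controlling the deviations from $M_k$ become a single task.
\item \emph{We count the sets inside a container directly.} The matching only has to be compatible with a part of $I$ that determines $I$. We then never have to recover the exact region in which $I$ deviates from $M_k$. That recovery is the source of the ``tight'' and ``slack'' cases of~\cite{KP} and of their counterparts in~\cite{BCG}.
\item \emph{Small defects are handled first.} A switching argument bounds their number before any direction is known, so the container lemma can afford to be crude about them.
\end{itemize}

Several ingredients are adapted from earlier work. Lemma~\ref{lem:HT} is a form of the stability theorem of Kahn and Park~\cite{KPstab}. Theorem~\ref{thm:stability} develops the use of edge isoperimetry in~\cite[Section~5]{BCG}. The switching is a Peierls argument~\cite{Peierls}. Our containers are built from a random sample followed by greedy cleaning, as are Sapozhenko's, and the greedy step goes back to Kleitman and Winston~\cite{KW}. In recent work on intersecting families, Li~\cite{Li} also encodes all large components by one certificate and turns it into a global container of small maximum degree. The construction for the lower bound is that of~\cite{BTW,BCG}.

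Section~\ref{sec:tools} collects the tools and states the two main steps, Theorems~\ref{thm:most} and~\ref{thm:stability}. The lower bound is proved in Section~\ref{sec:lower}. Sections~\ref{sec:containers} and~\ref{sec:stability} prove the two main steps, and Section~\ref{sec:upper} deduces Theorems~\ref{thm:structure} and~\ref{thm:main}.

\section{Tools}\label{sec:tools}

From now on $G=B(2d-1,d)$ with $d$ large, and $\I=\MIS(G)$. The vertex set of $G$ is $V=\LL_{d-1}\cup\LL_d$, where $\LL_i$ is the layer of $i$-element sets. Put
\[
n=2d-1,\qquad m=\binom{2d-2}{d-1},\qquad \lambda=\frac{(d-1)^2}{2^{2d-1}}\,m=\Theta(d^{3/2}).
\]
The graph $G$ is bipartite and $d$-regular, it has no $4$-cycle, and $|V|\le 4m\le 4^d$. Its edges are partitioned into the $n$ induced matchings $M_k$, each of size $m$. Let $V_k=V(M_k)$ and $U_k=V\setminus V_k$. The set $U_k$ is independent, so every $I\in\I$ is determined by $I\cap V_k$. Let $\Sc_k$ be the family of those $I\in\I$ for which all $3$-linked components of $I\cap U_k$ have size at most two.

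Logarithms are binary. We write $N(X)$ for the set of vertices with a neighbor in $X$, and $d_X(v)$ for the number of neighbors of $v$ in $X$. A set is \emph{within distance $s$ of $X$} if each of its vertices is. All asymptotic notation refers to $d\to\infty$ and is uniform in the other parameters. Since $\lambda^j/j!\le(e\lambda/j)^j\le 4^{-j}$ for $j\ge d^2$, we have
\begin{equation}\label{eq:tail}
\sum_{j\ge d^2}\frac{\lambda^j}{j!}\le 2^{-d^2}.
\end{equation}

A \emph{dissociation set} in a graph is a vertex set $J$ that induces a subgraph of maximum degree at most one. The edges spanned by $J$ form an induced matching, denoted by $M(J)$. Hujter and Tuza~\cite{HT} proved that a triangle-free graph on $h$ vertices has at most $2^{h/2}$ maximal independent sets. We need the following variant, which gains from the fact that $7/5<\sqrt2$.

\begin{lemma}\label{lem:HT}
Let $H$ be a triangle-free graph on $h$ vertices and let $r\ge0$ be an integer. Let $f_r(H)$ be the number of $I\in\MIS(H)$ such that every dissociation set containing $I$ spans at most $r$ edges. Then $f_r(H)\le 2^r(7/5)^{h-2r}$.
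\end{lemma}

\begin{proof}
Put $\alpha=7/5$. We use induction on $h$. The case $h=0$ holds because $\alpha^2<2$. If $H$ has an isolated edge $uv$, then $f_0(H)=0$ and $f_r(H)\le 2f_{r-1}(H-u-v)$ for $r\ge1$, as required.

Suppose that $I$ is counted by $f_r(H)$, that $X\subseteq I$, and that $Y\cap I=\emptyset$. Let $H'=H-(X\cup N(X)\cup Y)$. Then $I\setminus X\in\MIS(H')$, and adding $X$ to a dissociation set of $H'$ gives one of $H$. Hence $I\setminus X$ is counted by $f_r(H')$. It therefore suffices to cover all possibilities for $I$ by branches $(X,Y)$ that delete $s_1,s_2,\dots$ vertices, where $\sum_i\alpha^{-s_i}\le1$. One of the following applies.
\begin{itemize}
\item Some $v$ is isolated. Then $v\in I$, and $\alpha^{-1}<1$.
\item Some $v$ has degree at least three. Then $v\notin I$ or $v\in I$, and $\alpha^{-1}+\alpha^{-4}<1$.
\item Some $v$ of degree one has a neighbor $u$ of degree two. Then $v\in I$ or $u\in I$, and $\alpha^{-2}+\alpha^{-3}<1$.
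\item $H$ is $2$-regular. Take a vertex $v$ and its neighbors $u,w$, which are not adjacent. Then $v\in I$, or $u\in I$, or else $u\notin I$ and $w\in I$. Here $2\alpha^{-3}+\alpha^{-4}<1$.\qedhere
\end{itemize}
\end{proof}

The matching that we attach to a maximal independent set comes from the next definition.

\begin{defi}\label{def:frame}
A \emph{frame} of $I\in\I$ is a dissociation set $J\subseteq V$ such that every vertex of $V\setminus I$ has a neighbor in $I\cap J$. Let $t(I)$ be the minimum of $m-|M(J)|$ over all frames $J$ of $I$.
\end{defi}

The set $I$ is a frame of itself, but a frame need not contain $I$. For example, if $I$ meets every edge of $M_k$, then $V_k$ is a frame of $I$, however large $I\cap U_k$ may be.

\begin{thm}\label{thm:most}
All but $O(2^{-2d/3})|\I|$ of the sets $I\in\I$ satisfy $t(I)<d^4$.
\end{thm}

Let $\Gamma$ be the graph with vertex set $E(G)$ in which two edges are adjacent if they belong to the same $M_k$ and their endpoints in $\LL_{d-1}$ are at distance two. Two such edges are opposite sides of a hexagon of $G$. Identifying each edge with its endpoint in $\LL_{d-1}$ shows that $\Gamma[M_k]$ is the Johnson graph on the $(d-1)$-subsets of $[n]\setminus\{k\}$. In particular, $\Gamma$ is $(d-1)^2$-regular. For $F\subseteq E(G)$, let $\partial F$ be the set of edges of $\Gamma$ with exactly one end in $F$. Given an induced matching $M$, an edge of $G$ is \emph{loose} if it has no endpoint in $V(M)$.

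\begin{thm}\label{thm:stability}
Let $M$ be an induced matching in $G$ with $|M|=m-t$. Then
\begin{itemize}
\item[\rm(i)] there are exactly $nt$ loose edges, and in particular $t\ge0$;
\item[\rm(ii)] $|\partial M|\le 2(d-1)nt\le 4d^2t$;
\item[\rm(iii)] $|M_k\setminus M|\le 2dt$ for some $k\in[n]$.
\end{itemize}
\end{thm}

\subsection{Isoperimetry tools}

We use two classical facts. The Johnson graph $\Gamma[M_k]$ has second largest eigenvalue $(d-1)^2-(2d-2)$; see~\cite[Section~9.1]{BCN}. Applying this to the indicator vector of a set gives the first fact.

\begin{thm}\label{thm:johnson}
Every $F\subseteq M_k$ satisfies $|\partial F|\ge(2d-2)|F||M_k\setminus F|/m$.
\end{thm}

\begin{thm}[Harper~\cite{Harper}, Hart~\cite{Hart}]\label{thm:cube}
Any $s$ vertices of a hypercube span at most $\frac12 s\log s$ edges.
\end{thm}

\subsection{Linked sets}

The following lemma is standard in the container literature~\cite{Sap,Galvin}.

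\begin{lemma}\label{lem:linked}
Let $r$ be a fixed positive integer.
\begin{itemize}
\item[\rm(i)] There are at most $4^{dc}d^{O(s)}$ subsets of $V$ with at most $s$ vertices and at most $c$ $r$-linked components.
\item[\rm(ii)] Suppose that each of $X,Y\subseteq V$ is within distance $s$ of the other. If $X$ has at most $c$ $r$-linked components, then $Y$ has at most $c$ $(r+2s)$-linked components.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), list the set by walking around a spanning tree of each component. The list has at most $2s$ entries. Apart from at most $c$ fresh starts, each entry is within distance $r$ of the previous one. For (ii), the vertices of $Y$ within distance $s$ of a given component of $X$ form an $(r+2s)$-linked set, and these sets cover $Y$.
\end{proof}

\subsection{A switching lemma}\label{sec:switch}

Fix $k\in[n]$; the notions introduced here depend on $k$. A vertex $u\in U_k$ \emph{touches} an edge of $M_k$ if it is adjacent to one of its endpoints. For $A\subseteq U_k$, let $R(A)$ be the set of edges touched by vertices of $A$. Each vertex of $U_k$ touches $d$ edges, and each edge of $M_k$ is touched by $2d-2$ vertices. As $U_k$ is independent and $V_k$ spans only $M_k$, \emph{two vertices of $U_k$ are at distance at most three if and only if they touch a common edge}.

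The edge joining $y$ and $y\cup\{k\}$ is touched by $u\in U_k\cap\LL_d$ when $y\subset u$, and by $v\in U_k\cap\LL_{d-1}$ when $v\setminus\{k\}\subset y$. So two vertices in the same layer touch at most one common edge. Two such vertices $u,v$ in different layers touch a common edge only if $v\setminus\{k\}\subset u$, and then we call $\{u,v\}$ a \emph{mixed pair}. The vertices of a mixed pair touch exactly two common edges. These two edges are adjacent in $\Gamma$ and determine the pair. Thus a mixed pair touches $2d-2$ edges in total, and the number of mixed pairs is
\[
P=\binom{2d-2}{d}\binom d2=\lambda\, 2^{2d-2}.
\]

Let $I\in\I$. An edge of $M_k$ is \emph{vacant} if neither endpoint is in $I$. A vertex of $I\cap U_k$ is \emph{active} if it touches a vacant edge. The \emph{defects} of $I$ are the $3$-linked components of the set of active vertices. By maximality, each endpoint of a vacant edge has an active neighbor. Hence every defect meets both layers, and a defect of size two is a mixed pair.

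A set $A\subseteq U_k$ is \emph{detached} in $I$ if $A\subseteq I$ and no active vertex outside $A$ touches an edge of $R(A)$. Every union of defects is detached. If $A$ is detached in $I$, then
\begin{equation}\label{eq:forced}
I\cap V(R(A))=V(R(A))\setminus N(A).
\end{equation}
Indeed, let $x\in V(R(A))\setminus N(A)$. Its partner in $M_k$ lies in $N(A)$. So if $x\notin I$, then the edge at $x$ is vacant, and $x$ has an active neighbor outside $A$, which is impossible. The other inclusion holds because $I$ is independent.

\begin{lemma}\label{lem:switch}
A given set $A\subseteq U_k$ is detached in at most $2^{-|R(A)|}|\I|$ of the sets $I\in\I$.
\end{lemma}

\begin{proof}
Take such an $I$, and choose one endpoint from each edge of $R(A)$. Let $I_0$ consist of the chosen endpoints, the vertices of $I$ on the other edges of $M_k$, and the active vertices outside $A$. Then $I_0$ is independent. Every vertex of $V_k\setminus I_0$ has a neighbor in $I_0$: either its partner or, if it lies on a vacant edge outside $R(A)$, an active vertex. So any $I'\in\I$ containing $I_0$ satisfies $I'\cap V_k=I_0\cap V_k$. From $I'$ we can read off the chosen endpoints. By~\eqref{eq:forced} we also recover $I\cap V_k$, and hence $I$.
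\end{proof}

\begin{defi}
A set $I\in\I$ is \emph{tame} if the following hold for every $k\in[n]$.
\begin{itemize}
\item[\rm(T1)] No $3$-linked set $A\subseteq U_k$ with $3\le|A|\le d^7$ is detached in $I$.
\item[\rm(T2)] $I$ has fewer than $d^2$ defects of size two.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:tame}
All but $O(2^{-2d/3})|\I|$ of the sets $I\in\I$ are tame.
\end{prop}

\begin{proof}
Fix $k$, and let $A\subseteq U_k$ have size $a\le d^7$. If $a\le\sqrt d$, then $|R(A)|\ge da-2\binom a2\ge(d-\sqrt d)a$. In general, $A\cup N(A)$ has at most $d^9$ vertices and spans at least $da$ edges. By Theorem~\ref{thm:cube} it has at least $2da/(9\log d)$ vertices, so $|R(A)|\ge|N(A)|/2\ge da/(10\log d)$. By Lemmas~\ref{lem:linked}(i) and~\ref{lem:switch}, the proportion of sets that violate (T1) for this $k$ is at most
\[
\sum_{3\le a\le\sqrt d}4^dd^{O(a)}2^{-(d-\sqrt d)a}+\sum_{\sqrt d<a\le d^7}4^dd^{O(a)}2^{-da/(10\log d)}\le 2^{-(1-o(1))d}.
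\]
The union of $j=d^2$ defects of size two is detached and touches $j(2d-2)$ edges. So the proportion of sets that violate (T2) is at most $\binom Pj2^{-j(2d-2)}\le\lambda^j/j!\le 2^{-d^2}$. Now sum over the $n$ values of $k$.
\end{proof}

\begin{lemma}\label{lem:fewvacant}
If $I$ is tame and at most $2d^5$ edges of $M_k$ are vacant, then $I\in\Sc_k$.
\end{lemma}

\begin{proof}
Otherwise $I\cap U_k$ contains a $3$-linked set of size three. Add to it every defect that has a vertex within distance three of it. There are at most $4d^6$ active vertices, so the resulting set has size between $3$ and $d^7$. It is $3$-linked and detached, contrary to (T1).
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
$|\I|\ge(1-O(2^{-d/2}))\,ne^{\lambda}2^m$.
\end{prop}

\begin{proof}
Fix $k$ and $0\le j\le d^2$. Choose $j$ mixed pairs so that vertices from different pairs are at distance at least five, and let $A$ be their union. Each pair rules out at most $d^7$ pairs, so there are at least $(P-d^9)^j/j!$ choices. Take $A\cup(V(R(A))\setminus N(A))$, and add one endpoint from each of the $m-j(2d-2)$ edges of $M_k\setminus R(A)$. The resulting set is independent, and every other vertex of $V_k$ has a neighbor in it. Extend it to some $I\in\I$; this adds no vertex of $V_k$.

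The vacant edges of $I$ are the two common edges of each chosen pair. Two of them are adjacent in $\Gamma$ only if they come from the same pair. So $I$ determines $A$, and different choices give different sets $I$. By~\eqref{eq:tail}, the number of sets obtained is at least
\[
\sum_{j=0}^{d^2}\frac{(P-d^9)^j}{j!}\,2^{m-j(2d-2)}\ge\left(1-\frac{d^{11}}P\right)2^m\sum_{j=0}^{d^2}\frac{\lambda^j}{j!}\ge(1-O(2^{-d}))e^\lambda2^m.
\]
Each has at most $2d^2$ vacant edges. Lemma~\ref{lem:fewvacant} and Proposition~\ref{prop:tame} now give
\begin{equation}\label{eq:Sklower}
|\Sc_k|\ge(1-O(2^{-d}))e^\lambda2^m-O(2^{-2d/3})|\I|.
\end{equation}

It remains to bound the overlaps. If $I\in\Sc_k$, then each edge of $M_k$ is touched by at most two vertices of $I$, so $|I\cap U_k|\le 2m/d$. For $k\ne\ell$, the set $V_k\cap V_\ell$ is independent. Hence any $I\in\Sc_k\cap\Sc_\ell$ is determined by $I\cap(U_k\cup U_\ell)$, which has at most $4m/d$ vertices. As $|V|\le4m$, it follows that $|\Sc_k\cap\Sc_\ell|\le 2^{o(m)}$. Therefore $|\I|\ge\sum_k|\Sc_k|-2^{o(m)}$. Substituting~\eqref{eq:Sklower} and rearranging completes the proof.
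\end{proof}

\section{Most maximal independent sets have a large frame}\label{sec:containers}

In this section we prove Theorem~\ref{thm:most}, assuming Theorem~\ref{thm:stability}.

\subsection{Containers for dissociation sets}

For $k\in[n]$ and an integer $t\ge d^4$, let $\J(k,t)$ be the family of dissociation sets $J$ for which $M=M(J)$ and $A=J\cap U_k$ satisfy the following conditions.
\begin{itemize}
\item[(a)] $|M|=m-t$ and $|M_k\setminus M|\le 2dt$.
\item[(b)] $M_k\setminus M=R(A)$.
\item[(c)] $A$ has at most $2t/d^2$ $9$-linked components.
\end{itemize}

\begin{lemma}\label{lem:container}
There is a family of at most $2^{o(t)}$ subsets of $V$, each of size at most $2m+o(t)$, such that every $J\in\J(k,t)$ is contained in one of them.
\end{lemma}

\begin{proof}
Let $J\in\J(k,t)$, and put $W=V(M)$ and $\Delta=M\sd M_k$. Since $|M|\le|M_k|$, we have $|M\setminus M_k|\le 2dt$ and $|\Delta|\le4dt$. Every edge of $M\setminus M_k$ has an endpoint in $A$, so by (b) the set $V(\Delta)$ is within distance two of $A$. A loose edge has an endpoint in $V_k\setminus W$, and this endpoint lies in $V(\Delta)$.

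We will select four small sets $T_0,T_1,T_2,T_3$ and build from them a container $Z\supseteq J$.

\medskip\noindent\textbf{Step 1: locating $A$.}
Call the loose edges and the vertices of $V(M\setminus M_k)$ \emph{marked}. By Theorem~\ref{thm:stability}(i), at most $nt+4dt\le6dt$ objects are marked. A vertex $u\in A$ has at least $d-1$ neighbors $y\in V_k\setminus J$, and each such $y$ has $d-1$ further neighbors $w$. These vertices $w$ are distinct, as $G$ has no $4$-cycle. In each case either $yw$ is loose or $w\in W$. In the latter case $w$ is marked, since an edge of $M\cap M_k$ at $w$ would have to be $yw$, whereas $y\notin J$. So the ball of radius two around $u$ contains at least $(d-1)^2$ marked objects.

Let $T_0$ be a maximal subset of $A$ whose vertices have pairwise distance at least five. The balls of radius two around them are disjoint, so $|T_0|=O(t/d)$. Also, $A$ is within distance four of $T_0$. By (c) and Lemma~\ref{lem:linked}(ii), $T_0$ has at most $2t/d^2$ $17$-linked components. By Lemma~\ref{lem:linked}(i), the number of possibilities for $T_0$ is at most $4^{2t/d}d^{O(t/d)}=2^{o(t)}$.

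Each of $T_1,T_2,T_3$ will consist of $O(td^{-1/4})$ vertices or edges within distance seven of $A$, and hence within distance eleven of $T_0$. Given $T_0$, there are only $d^{O(1)}t$ such vertices and edges. So the number of possibilities for $(T_1,T_2,T_3)$ is $2^{O(td^{-1/4}\log d)}=2^{o(t)}$.

\medskip\noindent\textbf{Step 2: approximating $W$.}
No edge of $\Gamma$ leaves $M_k$, so $|\partial\Delta|=|\partial M|\le4d^2t$ by Theorem~\ref{thm:stability}(ii). Form $T_1\subseteq\Delta$ by keeping each member independently with probability $p=d^{-3/2}$, and let $\Delta'$ be the neighborhood of $T_1$ in $\Gamma$. Then
\[
\mathbb{E}|T_1|\le 4t/\sqrt d\qquad\text{and}\qquad\mathbb{E}|\Delta'\setminus\Delta|\le p|\partial\Delta|\le4\sqrt d\,t.
\]
At most $2|\partial\Delta|/(d-1)^2=O(t)$ members of $\Delta$ have half or more of their $\Gamma$-neighbors outside $\Delta$. Any other member is missed by $\Delta'$ with probability at most $e^{-p(d-1)^2/2}\le1/d$. Hence $\mathbb{E}|\Delta\setminus\Delta'|=O(t)$. By Markov's inequality, we can fix $T_1$ with $|T_1|=O(t/\sqrt d)$ and $|\Delta\sd\Delta'|=O(\sqrt d\,t)$.

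Let $S=V(M_k\sd\Delta')$, a set determined by $T_1$. As $W=V(M_k\sd\Delta)$, we have $S\sd W\subseteq V(\Delta\sd\Delta')$. Thus
\begin{equation}\label{eq:guess}
|S\sd W|=O(\sqrt d\,t),\quad\text{and $S\sd W$ is within distance four of $A$.}
\end{equation}

\medskip\noindent\textbf{Step 3: cleaning.}
Put $\psi=\lceil d^{3/4}\rceil$. For $X,T\subseteq V$, write $X^T=X\setminus(N(T)\setminus T)$.

\begin{claim}\label{clm:clean}
For every $X\subseteq V$ there is a set $T$ within distance two of $X\setminus J$ such that $|T|\le2|X\setminus J|/\psi$, $X\cap J\subseteq X^T$, and $d_{X^T}(v)\le\psi$ for all $v\in J$.
\end{claim}

\begin{proof}
Start with $T=\emptyset$. As long as some $v\in J$ has more than $\psi$ neighbors in $X^T$, add to $T$ the component of $G[J]$ that contains $v$. At all times $N(T)\setminus T=N(T)\setminus J$, so no vertex of $J$ is removed from $X$. Each step adds at most two vertices to $T$ and removes at least $\psi$ new vertices of $X\setminus J$, all adjacent to $v$.
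\end{proof}

We apply the claim twice. First take $X=S$. Since $W\subseteq J$,~\eqref{eq:guess} shows that we get a set $T_2$ of size $O(td^{-1/4})$ within distance six of $A$. Let $S'=S^{T_2}$ and
\[
Y=\{v\in V: d_{S'}(v)\le\psi\}\supseteq J.
\]
A vertex $v\in Y\setminus W$ has at least $d-\psi$ neighbors $w\notin S'$. As $S\cap W\subseteq S'$, for each of them either $vw$ is loose or $w\in W\setminus S$. Hence $Y\setminus W$ is within distance five of $A$, and
\[
|Y\setminus W|\le\frac{2nt+d|W\setminus S|}{d-\psi}=O(\sqrt d\,t).
\]
Now take $X=Y$. This gives a set $T_3$ of size $O(td^{-1/4})$ within distance seven of $A$. Let $Y'=Y^{T_3}$ and
\[
Z=\{v\in Y': d_{Y'}(v)\le\psi\}.
\]
Then $J\subseteq Z$, and $Z$ is determined by $T_1,T_2,T_3$. By Step 1 there are at most $2^{o(t)}$ possibilities for $Z$.

Finally, each $v\in Z\setminus W$ sends at least $d-\psi$ edges to $V\setminus Z$. These edges are loose because $W\subseteq Z$, and each has only one endpoint in $Z$. Therefore
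\[
|Z|\le 2(m-t)+\frac{nt}{d-\psi}=2m+o(t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:most}}

Let $J$ be any frame of $I\in\I$, and let $k\in[n]$. Each endpoint of a vacant edge of $M_k$ has a neighbor in $I\cap J$, and this neighbor lies in $U_k$. Also, since $J$ is a dissociation set, no edge of $M(J)$ is touched by a vertex of $J\cap U_k$. Thus
\begin{equation}\label{eq:vacant}
\{\text{vacant edges of }M_k\}\subseteq R(J\cap U_k)\subseteq M_k\setminus M(J).
\end{equation}

\begin{lemma}\label{lem:frame}
If $I$ is tame and $t=t(I)\ge d^4$, then $I$ has a frame in $\J(k,t)$ for some $k$.
\end{lemma}

\begin{proof}
Among all pairs $(J,k)$ in which $J$ is a frame of $I$ with $|M(J)|=m-t$, choose one that maximizes $|M(J)\cap M_k|$. Put $M=M(J)$ and $A=J\cap U_k$. Condition (a) holds by Theorem~\ref{thm:stability}(iii). If some edge of $M_k\setminus M$ were not in $R(A)$, then adding its endpoints to $J$ would give a frame with more edges. Together with~\eqref{eq:vacant}, this proves (b).

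For (c), we first show that every $3$-linked component $C$ of $A$ touches a vacant edge. Suppose that $C$ does not, and let $J'=(J\setminus C)\cup V(R(C))$. No vertex of $A\setminus C$ touches an edge of $R(C)$, so $J'$ is a dissociation set. It is a frame, because every vertex of $N(C)\setminus I$ has its $M_k$-partner in $I\cap J'$. The matching $M(J')$ arises from $M$ by adding $R(C)$ and deleting the edges at $C$, none of which is in $M_k$. Each deleted edge has an endpoint on an edge of $R(C)$, and each edge of $R(C)$ has at most one endpoint in $J$, by~\eqref{eq:vacant}. So at most $|R(C)|$ edges are deleted. Thus $|M(J')|\ge|M|$ and $|M(J')\cap M_k|>|M\cap M_k|$, which contradicts the definition of $t(I)$ or the choice of $(J,k)$.

Let $Q$ be the set of active vertices and let $c$ be the number of defects. By the previous paragraph, every $3$-linked component of $A$ has a vertex within distance three of $Q$. So $A\cup Q$ has at most $c$ $3$-linked components. By~\eqref{eq:vacant}, $Q$ is within distance three of $A$. Lemma~\ref{lem:linked}(ii), applied to $A\cup Q$ and $A$, shows that $A$ has at most $c$ $9$-linked components.

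By (a) and~\eqref{eq:vacant} there are at most $2dt$ vacant edges, so $|Q|\le4d^2t$. Since $I$ is tame, fewer than $d^2$ defects have size two, and all the others have size greater than $d^7$. Hence $c\le d^2+4t/d^5\le 2t/d^2$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Fix $t\ge d^4$, and let $I$ be tame with $t(I)=t$. By Lemmas~\ref{lem:frame} and~\ref{lem:container}, some frame of $I$ lies in one of at most $n2^{o(t)}$ containers $Z$, each of size at most $2m+o(t)$.

Every vertex of $V\setminus I$ then has a neighbor in $I\cap Z$. This has three consequences. The set $I\cap Z$ determines $I=V\setminus N(I\cap Z)$. It is a maximal independent set of $G[Z]$. Finally, every dissociation set of $G[Z]$ containing it is a frame of $I$, and so spans at most $m-t$ edges. By Lemma~\ref{lem:HT} with $H=G[Z]$ and $r=m-t$, the number of tame sets with $t(I)=t$ is at most
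\[
n2^{o(t)}\cdot2^{m-t}(7/5)^{2t+o(t)}=n2^m(0.98+o(1))^t\le n2^m(0.99)^t.
\]
The sum of these bounds over $t\ge d^4$ is at most $2^{m-d}$. Since $|\I|\ge2^m$ by Proposition~\ref{prop:lower}, the theorem follows from Proposition~\ref{prop:tame}.
\end{proof}

\section{Every large induced matching is close to a canonical one}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Each edge of $M$ meets $2d-1=n$ edges of $G$, counting itself. No edge meets two edges of $M$, because $M$ is induced. As $G$ has $nm$ edges, (i) follows.

For (ii), let $xy\in M$ and $x'y'\notin M$ be adjacent in $\Gamma$. They lie on a hexagon with consecutive vertices $x,z,x',y',w,y$. Since $M$ is induced, $z,w\notin V(M)$, and at least one of $x',y'$ is outside $V(M)$. So $zx'$ or $wy'$ is loose, and we charge the pair $(xy,x'y')$ to such a loose edge. Given the loose edge, there are two choices for which of its endpoints is $z$ (or $w$), and then at most $d-1$ choices for the neighbor $x$ (or $y$). This determines the edge of $M$, hence the canonical matching that contains it, and hence $x'y'$. So each of the $nt$ loose edges is charged at most $2(d-1)$ times.

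For (iii), let $r=\min_k|M_k\setminus M|$. By Theorem~\ref{thm:johnson} and (ii),
\[
r(m-t)\le\sum_k|M\cap M_k||M_k\setminus M|\le\frac{m}{2d-2}\,|\partial M|\le ntm.
\]
As $r\le m$, we get $rm\le ntm+tm=2dtm$.
\end{proof}

\section{Upper bound and typical structure}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $I$ is tame and $t(I)<d^4$. Apply Theorem~\ref{thm:stability}(iii) to a frame of $I$ with $m-t(I)$ edges. By~\eqref{eq:vacant}, some $M_k$ has at most $2d^5$ vacant edges, so $I\in\Sc_k$ by Lemma~\ref{lem:fewvacant}. Proposition~\ref{prop:tame} and Theorem~\ref{thm:most} now give
\begin{equation}\label{eq:cover}
\Big|\bigcup_{k\in[n]}\Sc_k\Big|\ge(1-O(2^{-2d/3}))|\I|,
\end{equation}
which is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I\in\Sc_k$ have $j$ defects, and let $A$ be their union. Each defect is a mixed pair, and different defects touch disjoint sets of edges, so $|R(A)|=j(2d-2)$. By~\eqref{eq:forced}, $A$ determines $I\cap V(R(A))$. No edge of $M_k\setminus R(A)$ is vacant, so each of them has exactly one endpoint in $I$. As $I\cap V_k$ determines $I$, the number of such sets $I$ is at most
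\begin{equation}\label{eq:jdefects}
\binom Pj2^{m-j(2d-2)}\le\frac{\lambda^j}{j!}\,2^m.
\end{equation}
Summing over $j$ gives $|\Sc_k|\le e^\lambda2^m$. With~\eqref{eq:cover} and Proposition~\ref{prop:lower}, we conclude that
\[
|\I|=(1+O(2^{-d/2}))\,ne^\lambda2^m.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof also gives the distribution of the number of defects. By symmetry and~\eqref{eq:cover}, we have $|\Sc_k|\ge(1-O(2^{-d/2}))e^\lambda2^m$. So by~\eqref{eq:jdefects}, the number of defects of a uniformly random member of $\Sc_k$ is within total variation distance $O(2^{-d/2})$ of a Poisson variable with mean $\lambda$.

Balogh, Chen and Garcia~\cite{BCG} expect a similar typical structure in $B(n,k)$ whenever $|n/2-k|=O(\sqrt n)$. We have not treated this range. The two layers then have different degrees, so the comparison between the size of a container and the number of loose edges, at the end of the proof of Lemma~\ref{lem:container}, would have to be replaced by a weighted one.

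\end{document}
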